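\documentclass{amsart}
\usepackage{geometry,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PV}{\mathrm{P.V.}}

\title[Translators for the fractional mean curvature flow]{Convex translators\\ for the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\ge1$ and $0<s<1$, we construct entire strictly convex graphs in $\R^{N+1}$ which move by translation under the $s$-fractional mean curvature flow. Up to translations there is exactly one which is rotationally symmetric and has unit speed, and it grows like $|x|^{1+s}$. For $N=1$ this is the only entire convex translator with unit speed. For $N\ge 2$ it belongs to a family with $N-1$ parameters. In particular, Wang's rigidity theorem in $\R^3$ fails for every order $s$.
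\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical picture: grim reaper and bowl}
A graph in $\R^{N+1}$ moves upwards with unit speed under the mean curvature flow when
\begin{equation}\label{local}
\sqrt{1+|\nabla u|^2}\ \mathrm{div}\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=1.
\end{equation}
These {\it translators} are the basic models for type II singularities. The description of the entire convex ones depends on the dimension:
\begin{itemize}
\item for $N=1$ there are none, since the {\it grim reaper} $-\log\cos x$ lives on a bounded interval;
\item for $N\ge2$ there is a radial solution, the {\it bowl}, see \cite{AW,CSS}. Wang \cite{Wa} proved that for $N=2$ it is the only one, up to translations;
\item for $N\ge3$ there are non-radial examples, see \cite{Wa} and \cite{HIMW}.
\end{itemize}

Let us now replace the mean curvature by the fractional one of Caffarelli, Roquejoffre and Savin \cite{CRS},
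\[
H_s(E,X)=\PV\int_{\R^{N+1}}\frac{1_{E^c}(Y)-1_E(Y)}{|Y-X|^{N+1+s}}\,dY,\qquad X\in\partial E,\quad 0<s<1.
\]
The corresponding flow was introduced in \cite{CS,Im}. Two of its three basic kinds of solitons have been studied by Cesaroni and Novaga: shrinkers in \cite{CN1,CN3} and expanders in \cite{CN2}. For translators, even existence appears to be open. We know of no earlier example with non-zero normal velocity, for any $N$ and $s$.

There are two evident obstacles. Symmetry no longer reduces the problem to an ODE. Moreover, the theory for graphs in \cite{AFW,CN2,SV} concerns globally Lipschitz functions, while a translating graph is never globally Lipschitz (see Lemma \ref{lm:flux}).

\subsection{Main results}
We set
\[
W(p)=\sqrt{1+|p|^2},\qquad G(t)=\int_0^t(1+\tau^2)^{-\frac{N+1+s}{2}}\,d\tau,\qquad G_\infty=G(+\infty).
\]
The fractional mean curvature of the epigraph of $u\in C^2(\R^N)$ at $(x,u(x))$ is
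\begin{equation}\label{H}
\Hs[u](x)=2\,\PV\int_{\R^N}G\left(\frac{u(x+z)-u(x)}{|z|}\right)\frac{dz}{|z|^{N+s}}.
\end{equation}
Since $G$ is bounded, no growth condition is needed. The nonlocal version of \eqref{local} is
\begin{equation}\label{T}
W(\nabla u)\,\Hs[u]=1,\qquad\text{in }\R^N.
\end{equation}
By a {\it solution} we mean a $C^2$ function satisfying \eqref{T} at every point. Other speeds are obtained by scaling. We also need the constant
\begin{equation}\label{c}
\cc=4\,G_\infty\int_{\{y_1<1\}\setminus B_1}\frac{dy}{|y-\mathbf e_1|^{N+s}},
\end{equation}
which is the fractional mean curvature of the cylinder $B_1\times\R$, and the matrix
\[
Q(u)=\int_{B_1}\nabla u\otimes\nabla u\,dx,
\]
which records the shape of the graph near the origin.

The following statement gathers Theorems \ref{teo:ex}, \ref{teo:asy}, \ref{teo:rad} and \ref{teo:sym}.

\begin{main}
Let $N\ge1$ and $0<s<1$.
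\begin{itemize}
\item[(a)] Let $\gamma_1,\dots,\gamma_N>0$ have sum $1$. Then \eqref{T} has a strictly convex solution $u_\gamma\in C^\infty(\R^N)$, even in each variable, such that
\[
u_\gamma(0)=0\le u_\gamma(x)\le C_{N,s}\,(1+|x|)^{1+s},
\]
and $Q(u_\gamma)$ is a positive multiple of $\mathrm{diag}(\gamma_1,\dots,\gamma_N)$.
\item[(b)] There is exactly one convex radial solution $U$ with $U(0)=0$. It is smooth, strictly convex and
\[
\lim_{|x|\to\infty}\frac{U(x)}{|x|^{1+s}}=\frac1{(1+s)\,\cc},\qquad \lim_{|x|\to\infty}\frac{|\nabla U(x)|}{|x|^{s}}=\frac1{\cc}.
\]
\item[(c)] If $N=1$, every convex solution has the form $U(\cdot-x_0)+h_0$, with $x_0,h_0\in\R$.
\end{itemize}
\end{main}

No assumption at infinity is made in (b) and (c).

\begin{rem}[The Bernstein problem]
The graphs of $u_\gamma$ and $u_{\gamma'}$ can be congruent only if $\gamma'$ is a permutation of $\gamma$. Indeed, \eqref{T} says that $H_s=\langle\nu,\mathbf e_{N+1}\rangle$, where the upward normals $\nu$ span $\R^{N+1}$. Hence a congruence preserves the vertical direction, and then it fixes the origin. Thus $u_{\gamma'}=u_\gamma\circ O$ with $O$ orthogonal, and the two matrices $Q$ are conjugate.

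It follows that {\it convex solutions of \eqref{T} are unique up to translations if and only if $N=1$}. For \eqref{local}, the family with $N-1$ parameters in \cite{HIMW} contains graphs over slabs. Here all the members are entire. The reason is that a slab has positive fractional curvature, which is also the source of the planar neckpinch in \cite{CSV}.
\end{rem}

\begin{rem}[What is left open]
For $N\ge2$ we do not prove that $u_\gamma$ is determined by $\gamma$, nor that there are no other strictly convex solutions. The convex non-round shrinkers of \cite{CN3} suggest that the full picture may depend on $s$. We do not classify non-convex solutions.
\end{rem}

\subsection{Some comments on the proofs}
For the existence part, we perturb \eqref{T} into
\begin{equation}\label{pert}
W(\nabla u)\,\Hs[u]=1+\varepsilon\,(u-g),
\end{equation}
where $g$ is a steep cone and $\varepsilon\,g$ tends to $0$ locally. This combines the vanishing discount method of \cite{LPV} with a vanishing confinement of linear growth. The latter device, coupled with coordinate symmetries, is used in \cite{BBP} to recover compactness for Poincar\'e-Sobolev extremals. Here the symmetries fix the tip at the origin and give a gradient bound which does not depend on $g$.

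Convexity is obtained with the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}; for the preservation of convexity along the flow, see \cite{CNR}. The shape is prescribed by a degree argument on a simplex, as in \cite{HIMW}. Smoothness rests on the estimates of Fall \cite{Fa}.

For uniqueness, the difficulty is that the asymptotics in (b) allow two solutions to drift apart, so that sliding one onto the other need not produce a contact point. We show that their difference, seen as a function of the height, solves a one-dimensional nonlocal equation with a positive drift. We then prove a Liouville-type lemma for sublinear solutions of such equations. Its last step, where a set of positive measure gives a gain at a maximum point, follows an idea of Silvestre \cite{Si}. For $N=1$, the same lemma applies to the midpoint of the level sets and yields symmetry.

\subsection{Plan of the paper}
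Section \ref{sec:2} contains the basic facts on convex graphs. We solve the confined problem in Section \ref{sec:3} and remove the confinement in Section \ref{sec:4}. Section \ref{sec:5} deals with the behaviour at infinity and Section \ref{sec:6} with uniqueness. Regularity is proved in Appendix \ref{sec:A}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N$ and $s$. We write $A\asymp B$ for $c\,B\le A\le C\,B$. For a continuous function $\varphi$ on $\R^N$, we write $p\in\partial\varphi(x)$ if $\varphi(y)\ge\varphi(x)+\langle p,y-x\rangle$ for all $y$. In this case we define
\begin{equation}\label{Hp}
\begin{split}
\Hs[\varphi](x,p)&=2\int_{\R^N}\left[G\left(\frac{\varphi(x+z)-\varphi(x)}{|z|}\right)-G\left(\frac{\langle p,z\rangle}{|z|}\right)\right]\frac{dz}{|z|^{N+s}}\\
&=2\int_{Z\setminus E}\frac{dY}{|Y-X|^{N+1+s}}\in[0,+\infty].
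\end{split}
\end{equation}
Here $X=(x,\varphi(x))$, $E$ is the closed epigraph and $Z\supseteq E$ is the half-space above the supporting plane. The bracket in \eqref{Hp} is non-negative. As $G$ is odd, \eqref{Hp} agrees with \eqref{H} for $C^2$ functions.

We say that $x$ is a {\it regular point} of a convex function $u$ if, for some $p\in\R^N$ and $M,r>0$,
\begin{equation}\label{reg}
u(x+z)\le u(x)+\langle p,z\rangle+M\,|z|^2,\qquad\text{for }|z|\le r.
\end{equation}
Then $p=\nabla u(x)$, and the bracket in \eqref{Hp} is at most $C(M,r)\min\{|z|,1\}$. This bound will justify dominated convergence. Almost every point is regular, by Alexandrov's theorem.

\begin{definition}
Let $f$ be continuous. A convex function $u:\R^N\to\R$ is a {\it generalized solution} of $W(\nabla u)\,\Hs[u]=f$ if
\begin{equation}\label{super}
W(p)\,\Hs[u](x,p)\le f(x),\qquad\text{for every }x\in\R^N,\ p\in\partial u(x),
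\end{equation}
with equality at all regular points.
\end{definition}

\subsection{Convex graphs}

\begin{lm}\label{lm:stab}
Let $u_k\to u$ and $f_k\to f$ locally uniformly, with $u_k$ convex and $f_k$ continuous. If each pair $(u_k,f_k)$ satisfies \eqref{super}, so does $(u,f)$. If the $u_k$ are generalized solutions, so is $u$.
\end{lm}
\begin{proof}
Given $p\in\partial u(x)$, let $x_k$ minimize $u_k(y)-\langle p,y\rangle+|y-x|^2$. Then $x_k\to x$ and $p-2(x_k-x)\in\partial u_k(x_k)$. Fatou's Lemma gives \eqref{super}.

If \eqref{reg} holds, we set
\begin{equation}\label{psi}
\psi(y)=u(x)+\langle p,y-x\rangle+(M+1)\,|y-x|^2.
\end{equation}
The maximum points of $u_k-\psi$ on $\overline{B_r(x)}$ converge to $x$. For large $k$ they are regular points of $u_k$, with constants $M+1$ and $r/2$. The equality passes to the limit by dominated convergence.
\end{proof}

\begin{lm}\label{lm:face}
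Let $u$ be convex and $p\in\R^N$. The function $x\mapsto\Hs[u](x,p)$ is convex on the convex set $\{x:p\in\partial u(x)\}$. If it is finite and constant on a segment $[x_0,x_1]$ of this set, then the derivative of $u$ in the direction $x_1-x_0$ is constant on $\R^N$.
\end{lm}
\begin{proof}
Let $\sigma_x(\theta)=\sup\{t\ge0:(x,u(x))+t\,\theta\in E\}$. In polar coordinates, \eqref{Hp} reads
\[
\Hs[u](x,p)=\frac2s\int_{\{\theta\in\mathbb S^N\,:\,\langle\theta,(-p,1)\rangle>0\}}\sigma_x(\theta)^{-s}\,d\theta.
\]
On the set in question $u$ is affine, so $x\mapsto\sigma_x(\theta)$ is concave by the convexity of $E$. Since $t\mapsto t^{-s}$ is convex and decreasing, the first claim follows.

The directions with $\sigma_x(\theta)=+\infty$ form the recession cone of $E$, so they do not depend on $x$. In the constant case, the strict convexity of $t^{-s}$ thus gives $\sigma_{x_0}=\sigma_{x_1}$ almost everywhere. Hence $E$ is invariant under the translation by $(x_1-x_0,\langle p,x_1-x_0\rangle)$. By convexity, it is invariant under all its real multiples.
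\end{proof}

In particular, {\it if a convex solution of \eqref{T} is affine on a segment, then its derivative in that direction is constant on $\R^N$}. Indeed, on the segment we have $\Hs[u]=1/W(p)$ for a fixed $p$.

\begin{lm}\label{lm:grad}
Let $p\in\partial u(x)\setminus\{0\}$ satisfy $W(p)\,\Hs[u](x,p)\le1$, and let $d>0$. If $u(y)\ge u(x)$ whenever $\langle y-x,p/|p|\rangle\le-d$, then $|p|\le1+C\,d^s$.
\end{lm}
\begin{proof}
We may assume $|p|\ge1$. For $\langle z,p/|p|\rangle\le-\max\{d,|z|/2\}$, the bracket in \eqref{Hp} is at least $G(1/2)$. Integrating over this set gives $\Hs[u](x,p)\ge c\,d^{-s}$.
\end{proof}

\subsection{A flux inequality}
We set $P_s(D)=\int_D\int_{\R^N\setminus D}|x-y|^{-N-s}\,dy\,dx$.

\begin{lm}\label{lm:flux}
Let $u$ be a solution of \eqref{T}, not necessarily convex. For every ball $D$ of radius $R$,
\begin{equation}\label{flux}
\int_D\frac{dx}{W(\nabla u)}\le2\,G_\infty\,P_s(D)=\cc\int_{B_R}\frac{dx}{|x|^{s}}.
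\end{equation}
In particular, $D$ contains a point where $W(\nabla u)\ge c\,R^s$.
\end{lm}
\begin{proof}
We restrict the integral in \eqref{H} to $|z|>\varepsilon$ and integrate over $x\in D$. The contribution of the pairs $(x,x+z)\in D\times D$ vanishes by antisymmetry, and the rest is at most $2\,G_\infty P_s(D)$. The truncated integrals converge uniformly on $D$, which gives the inequality.

Next, by \eqref{c} and scaling,
\[
2\,G_\infty\int_{|y-x|>\varepsilon}\frac{\mathrm{sign}(|y|-|x|)}{|y-x|^{N+s}}\,dy\ \nearrow\ \frac{\cc}{|x|^s},\qquad\text{as }\varepsilon\searrow0.
\]
Integrating over $B_R$ and using the same cancellation, we get the equality.
\end{proof}

\section{A confined problem}\label{sec:3}

\begin{prop}\label{prop:conf}
To every seminorm $g$ on $\R^N$ we can associate a generalized solution $v=v_g$ of
\[
W(\nabla v)\,\Hs[v]=v-g,
\]
in such a way that:
\begin{itemize}
\item[(i)] $|v(x)-v(y)|\le g(x-y)$ and $g\le v\le g+v(0)$;
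\item[(ii)] $v\circ O=v$ for every orthogonal map $O$ with $g\circ O=g$;
\item[(iii)] if $g_k\to g$ locally uniformly, then $v_{g_k}\to v_g$ locally uniformly.
\end{itemize}
\end{prop}
\begin{proof}
Let $g\le L\,|x|$. We call a continuous function $\varphi$ {\it admissible} if $\varphi(x)/|x|\to+\infty$ at infinity and
\begin{equation}\label{adm}
W(p)\,\Hs[\varphi](x,p)\le\varphi(x)-g(x),\qquad\text{whenever }p\in\partial\varphi(x).
\end{equation}
Let $\mathcal S$ be the class of convex admissible functions. They all lie above $g$. Since $\Hs[|\cdot|^2]$ is bounded, $\mathcal S$ contains $|x|^2+M_0$ for some $M_0=M_0(N,s,L)$. We define $v=\inf_{\varphi\in\mathcal S}\varphi$.

\vskip.2cm\noindent
{\it Step 1: convex envelopes.} We claim that the convex envelope $\varphi^{**}$ of an admissible $\varphi$ belongs to $\mathcal S$. It is clearly superlinear. Let $p\in\partial\varphi^{**}(x)$. By superlinearity, $x$ is a finite convex combination $\sum\lambda_ix_i$ with $\lambda_i>0$ and $\varphi^{**}(x)=\sum\lambda_i\,\varphi(x_i)$. Then $\varphi^{**}(x_i)=\varphi(x_i)$, and $p$ is a subgradient of both functions at $x_i$. We use Lemma \ref{lm:face}, the inequality $\varphi^{**}\le\varphi$ and the convexity of $g$ to get
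\[
W(p)\,\Hs[\varphi^{**}](x,p)\le\sum\lambda_i\,W(p)\,\Hs[\varphi](x_i,p)\le\sum\lambda_i\,(\varphi(x_i)-g(x_i))\le\varphi^{**}(x)-g(x).
\]
This proves the claim.

The minimum of two admissible functions is admissible. Hence any two elements of $\mathcal S$ lie above a third one. There is thus a decreasing sequence $v_k\in\mathcal S$ converging to $v$ on a countable dense set. Its limit is convex and, by continuity, lies below every element of $\mathcal S$. Therefore $v$ is convex and $v_k\to v$ locally uniformly. By Lemma \ref{lm:stab}, $v$ satisfies \eqref{adm}.

\vskip.2cm\noindent
{\it Step 2: equality at regular points.} Suppose that \eqref{adm} is strict for $v$ at a regular point $x_0$. Let $r$ and $\psi$ be given by \eqref{reg} and \eqref{psi}, for $v$ at $x_0$. We define
\[
\varphi_k=\min\{v_k,\psi-1/k\}\ \text{ in }B_r(x_0),\qquad\varphi_k=v_k\ \text{ elsewhere}.
\]
Since $\psi\ge v+|\cdot-x_0|^2$ in this ball, the sets $A_k=\{\varphi_k<v_k\}$ shrink to $x_0$. So $\varphi_k$ is continuous for large $k$, and $\varphi_k\to v$ locally uniformly.

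Outside $A_k$, the function $\varphi_k$ inherits \eqref{adm} from $v_k$. Assume that \eqref{adm} fails at some $x_k\in A_k$ for infinitely many $k$. The subgradient there is $\nabla\psi(x_k)$, and $\psi-1/k$ touches $\varphi_k$ from above at $x_k$. Dominated convergence gives
\[
W(\nabla v(x_0))\,\Hs[v](x_0,\nabla v(x_0))\ge v(x_0)-g(x_0),
\]
contrary to our assumption. Hence $\varphi_k$ is admissible for large $k$. But then $\varphi_k^{**}\in\mathcal S$ and $\varphi_k^{**}(x_0)\le v(x_0)-1/k$, which contradicts the definition of $v$.

\vskip.2cm\noindent
{\it Step 3: proof of (i) and (ii).} If $\varphi\in\mathcal S$, then $\varphi\circ O\in\mathcal S$. By the triangle inequality for $g$, also $\varphi(\cdot+z)+g(z)\in\mathcal S$. Both properties follow by taking the infimum.

\vskip.2cm\noindent
{\it Step 4: proof of (iii).} In this step $C$ may depend on $L$. Let $g,\widetilde g\le L\,|x|$ be seminorms with $|g-\widetilde g|\le\eta\,|x|$, where $0<\eta\le1$, and let $\widetilde v=v_{\widetilde g}$. By (i), both $v-g$ and $\widetilde v-\widetilde g$ take values in $[0,M_0]$. So
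\[
\Psi(x,y)=v(x)-\widetilde v(y)-2\,\eta\,W(x)-\frac{|x-y|^2}{\eta}
\]
has a maximum point $(x,y)$. Then $q=2(x-y)/\eta\in\partial\widetilde v(y)$, and in particular $|q|\le L$. Moreover $x$ is regular for $v$, with $p=\nabla v(x)=q+2\,\eta\,\nabla W(x)$. We set
\[
e(z)=\frac{v(x+z)-v(x)-\langle p,z\rangle}{|z|},\qquad\widetilde e(z)=\frac{\widetilde v(y+z)-\widetilde v(y)-\langle q,z\rangle}{|z|}.
\]
From $\Psi(x+z,y+z)\le\Psi(x,y)$ we get $e\le\widetilde e+4\,\eta\min\{|z|,1\}$. Since $G'\le1$ and $\log G'$ is Lipschitz,
\[
\int_0^{e(z)}G'\left(\frac{\langle p,z\rangle}{|z|}+\tau\right)d\tau\le(1+C\eta)\int_0^{\widetilde e(z)}G'\left(\frac{\langle q,z\rangle}{|z|}+\tau\right)d\tau+4\,\eta\min\{|z|,1\}.
\]
These two integrals are the brackets in \eqref{Hp}. It follows that
\[
v(x)-g(x)=W(p)\,\Hs[v](x,p)\le(1+C\eta)\,W(q)\,\Hs[\widetilde v](y,q)+C\eta\le\widetilde v(y)-\widetilde g(y)+C\eta.
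\]
As $g(x)-\widetilde g(y)\le\eta\,|x|+C\eta$, we obtain $\max\Psi\le C\eta$. Hence $v-\widetilde v\le C\eta\,W$ on $\R^N$. We conclude by exchanging $g$ and $\widetilde g$.
\end{proof}

We now choose the cones and normalize the speed of the tip. Let $\Sigma=\{a\in[0,1]^N:\sum a_i=1\}$. For $a\in\Sigma$ and $L\ge1$, we take
\[
g(x)=L\,\Big(\sum_{i=1}^Na_i^2\,x_i^2\Big)^{1/2},\qquad v=v_g.
\]
The function $v$ is even in each variable, so $0\in\partial v(0)$. We have $v(0)>0$: otherwise $\Hs[v](0,0)=0$, that is $v\equiv0$, against $v\ge g$. We may thus define
\[
\lambda=v(0)^{-1/s},\qquad\varepsilon_{a,L}=\lambda^{1+s},\qquad u_{a,L}(x)=\frac{v(\lambda\,x)-v(0)}{\lambda}.
\]
By scaling, $u_{a,L}$ is a generalized solution of \eqref{pert} with $\varepsilon=\varepsilon_{a,L}$. It depends continuously on $a$ and satisfies $0\le u_{a,L}\le g$. The right-hand side of \eqref{pert} therefore lies in $[0,1]$.

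\begin{lm}\label{lm:unif}
We have $u_{a,L}(x)\le C\,(1+|x|)^{1+s}$. Moreover, $L\,\varepsilon_{a,L}\to0$ as $L\to\infty$, uniformly in $a\in\Sigma$.
\end{lm}
\begin{proof}
Let $u=u_{a,L}$ and $\phi_i(t)=u(t\,\mathbf e_i)$. By convexity and symmetry, $u(y)\ge\phi_i(y_i)$. Thus, for almost every $t>0$ we have $\phi_i'(t)\,\mathbf e_i\in\partial u(t\,\mathbf e_i)$, and $u(y)\ge u(t\,\mathbf e_i)$ for $y_i\le-t$. Lemma \ref{lm:grad} with $d=2t$ gives $\phi_i'(t)\le1+C\,t^s$. The first claim follows, since $u(x)\le\frac1N\sum_i\phi_i(N x_i)$.

Now pick $i$ with $a_i\ge1/N$. The right-hand side of \eqref{pert} is non-negative at $t\,\mathbf e_i$, so
\[
\frac1{L\,\varepsilon_{a,L}}\ge\frac tN-\frac{C\,(1+t)^{1+s}}{L},\qquad\text{for every }t>0.
\]
We let $L\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Proof of the Main Theorem: existence}\label{sec:4}

\begin{teo}\label{teo:ex}
Part (a) of the Main Theorem holds. For $\gamma=(1/N,\dots,1/N)$, the solution can be taken radial.
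\end{teo}
\begin{proof}
On convex functions, $Q$ is continuous under locally uniform convergence. By symmetry, $Q(u_{a,L})$ is diagonal. It is not zero: otherwise $u_{a,L}=0$ in $B_1$, where we would have
\[
\Hs[u_{a,L}](x,0)=1-\varepsilon_{a,L}\,g(x).
\]
This function is not convex, in contradiction with Lemma \ref{lm:face}.

The diagonal entries of $Q(u_{a,L})$, divided by their sum, thus define a continuous map $\beta_L:\Sigma\to\Sigma$. If $a_i=0$, then $u_{a,L}$ does not depend on $x_i$, by Proposition \ref{prop:conf} (i). Hence $\beta_L$ maps each face of $\Sigma$ into itself, and so does the linear homotopy between $\beta_L$ and the identity. By degree theory, there is $a_L\in\Sigma$ with $\beta_L(a_L)=\gamma$. For $\gamma=(1/N,\dots,1/N)$ we just take $a_L=\gamma$, so that $u_{a_L,L}$ is radial.

By Lemma \ref{lm:unif}, along a sequence $L\to\infty$ the functions $u_{a_L,L}$ converge locally uniformly to a convex function $u$, with the required symmetries and growth. Moreover
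\[
\varepsilon_{a_L,L}\,|u_{a_L,L}(x)-g(x)|\le L\,\varepsilon_{a_L,L}\,|x|\to0.
\]
By Lemma \ref{lm:stab}, $u$ is a generalized solution of \eqref{T}. By Proposition \ref{prop:reg}, it is a smooth solution. Also, $Q(u)=\mu\,\mathrm{diag}(\gamma_1,\dots,\gamma_N)$ with $\mu\ge0$.

Suppose that $u$ is affine on a segment with direction $\xi\ne0$. By Lemma \ref{lm:face} and $\nabla u(0)=0$, we get $\partial_\xi u\equiv0$. If $\mu=0$, then $u=0$ in $B_1$ and this applies to every $\xi$. We would get $u\equiv0$, which is not a solution. So $\mu>0$ and $Q(u)$ is positive definite. This excludes $\partial_\xi u\equiv0$ for every $\xi\neq0$, hence $u$ is strictly convex.
\end{proof}

\section{Proof of the Main Theorem: growth at infinity}\label{sec:5}

\begin{teo}\label{teo:asy}
Let $u$ be a convex solution of \eqref{T}. Assume that $u$ is radial or that $N=1$. Then $u$ is smooth, strictly convex and
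\begin{equation}\label{asy}
u(x)=\frac{1+o(1)}{(1+s)\,\cc}\,|x|^{1+s},\qquad|\nabla u(x)|=\frac{1+o(1)}{\cc}\,|x|^s,\qquad\text{as }|x|\to\infty.
\end{equation}
\end{teo}
\begin{proof}
{\it Step 1: the order of growth.} By Lemma \ref{lm:flux} and convexity, the slope of $u$ tends to $+\infty$ along each ray from the origin. So $u$ is coercive, and then strictly convex by Lemma \ref{lm:face}. After a translation, we have $\min u=u(0)=0$.

In the ball $B_{|x|/2}(x/2)$ we have $|\nabla u|\le|\nabla u(x)|$. Lemma \ref{lm:flux} gives $W(\nabla u(x))\ge c\,|x|^s$, whence $u(x)\ge c\,|x|^{1+s}-|x|$. The set $\{u<u(x)\}$ is thus a ball of radius at most $C\,(1+u(x))^{1/(1+s)}$. By Lemma \ref{lm:grad},
\[
|\nabla u|\le C\,(1+u)^{\frac s{1+s}},\qquad\text{and so}\qquad u(x)\le C\,(1+|x|)^{1+s}.
\]
Proposition \ref{prop:reg} shows that $u$ is smooth.

\vskip.2cm\noindent
{\it Step 2: blow-down.} Let $u_R(x)=R^{-1-s}\,u(R\,x)$. Every sequence $R\to\infty$ has a subsequence along which $u_R$ converges locally uniformly to a convex function $v\asymp|x|^{1+s}$. The gradients converge wherever $v$ is differentiable. The equation becomes
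\[
\frac1{\sqrt{R^{-2s}+|\nabla u_R(x)|^2}}=2\int_{\R^N}\left[G\left(R^s\,\frac{u_R(x+z)-u_R(x)}{|z|}\right)-G\left(R^s\,\frac{\langle\nabla u_R(x),z\rangle}{|z|}\right)\right]\frac{dz}{|z|^{N+s}}.
\]
Let $x\ne0$ be a differentiability point of $v$, and let $\varrho(x)$ be the radius of the ball $\{v<v(x)\}$. The bracket is non-negative. It tends to $2\,G_\infty$ if $v(x+z)>v(x)$ and $\langle\nabla v(x),z\rangle<0$. By Fatou's Lemma and \eqref{c},
\begin{equation}\label{point}
\frac1{|\nabla v|}\ge\frac{\cc}{\varrho^s},\qquad\text{almost everywhere}.
\end{equation}
Now let $D=\{v<h\}$ with $h>0$, and let $r$ be its radius. We apply \eqref{flux} to the ball $R\,D$, rescale and use Fatou's Lemma again. This gives
\[
\int_D\frac{dx}{|\nabla v|}\le\cc\int_{B_r}\frac{dx}{|x|^s}=\cc\int_D\frac{dx}{\varrho^s},
\]
where we used that $|\{\varrho<t\}|=|B_t|$ for every $t>0$. Hence \eqref{point} is an equality.

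In particular, $|\nabla v|=F(v)$ almost everywhere, with $F$ continuous and positive on $(0,\infty)$. For $N=1$ this yields $|x|=\int_0^{v(x)}dh/F(h)$, so $v$ is even. In both cases $\varrho(x)=|x|$, and therefore $v(x)=|x|^{1+s}/((1+s)\,\cc)$. Thus the whole family $u_R$ converges. Since $v\in C^1$, convexity implies that the gradients converge locally uniformly. This is \eqref{asy}.
\end{proof}

\section{Proof of the Main Theorem: uniqueness}\label{sec:6}

\subsection{A Liouville-type lemma}
For large $t$, we consider operators of the form
\[
\Ls w(t)=b(t)\,w'(t)+\PV\int_0^\infty(w(\tau)-w(t))\,\kappa(t,\tau)\,d\tau,\qquad\kappa\ge0.
\]
We assume that, for some $\Lambda\ge1$, we have $1/\Lambda\le b\le\Lambda$ and:
\begin{itemize}
\item[(K1)] $\int_{|\tau-t|\ge z}\kappa(t,\tau)\,d\tau\le\Lambda\,z^{-1-s}$, for every $z>0$;
\item[(K2)] for every $\ell>0$, we have $\kappa(t,\tau)\ge\Lambda^{-1}|\tau-t|^{-2-s}$ if $|\tau-t|\le\ell$ and $t\ge t(\ell)$;
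\item[(K3)] for every $\ell>0$, we have $\int_0^\ell z\,|\kappa(t,t+z)-\kappa(t,t-z)|\,dz\to0$ as $t\to\infty$.
\end{itemize}

\begin{lm}\label{lm:liou}
Let $w\in C([0,\infty))\cap C^2((0,\infty))$ satisfy $w(t)=o(t)$ at infinity and $\Ls w(t)=0$ for large $t$. Then $w$ attains its supremum or its infimum on $[0,\infty)$.
\end{lm}
\begin{proof}
Here constants depend on $s$ and $\Lambda$. From (K1) we get
\begin{equation}\label{mom}
\int_{|\tau-t|\le z}|\tau-t|^2\,\kappa\,d\tau\le C\,z^{1-s},\qquad\int_{|\tau-t|\ge z}|\tau-t|\,\kappa\,d\tau\le C\,z^{-s}.
\end{equation}
The second bound and (K3) give, for large $t$,
\begin{equation}\label{drift}
\sup_{z>0}\left|\PV\int_{|\tau-t|\le z}(\tau-t)\,\kappa\,d\tau\right|\le\frac1{2\Lambda}.
\end{equation}
We argue by contradiction and assume that neither extremum is attained.

\vskip.2cm\noindent
{\it Step 1: choice of a height.} Let $\Omega(t)$ be the oscillation of $w$ on $[0,t]$. It is continuous, non-decreasing, $o(t)$ and not eventually constant. For $A>0$, let $T$ maximize $\Omega(t)/(t+A)$. Then $T\to\infty$ as $A\to\infty$, since otherwise $\Omega$ would be eventually constant. We write $\Omega=\Omega(T)$ and $M=\max_{[0,T]}w$. The choice of $T$ gives
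\begin{equation}\label{slow}
w(t)-M\le\Omega(t)-\Omega\le\Omega\,\frac{t-T}{T},\qquad\text{for }t\ge T.
\end{equation}
We take a sequence $A\to\infty$. After passing to a subsequence and possibly changing the sign of $w$, the set
\[
S=\{\tau\in[T-1,T]:w(\tau)\le M-\Omega/2\}
\]
has measure at least $1/2$.

\vskip.2cm\noindent
{\it Step 2: a perturbed maximum.} We fix a smooth function $\Phi:\R\to[0,3]$ such that
\[
\Phi(z)=1+|z|^{-s/2}\ \text{ for }z\le-1,\qquad\Phi\ge1\ \text{ on }(-\infty,0],\qquad\Phi=0\ \text{ on }[1,\infty).
\]
We also fix a smooth convex function $\Pi$, equal to $0$ for $z\le0$ and to $z-1/2$ for $z\ge1$. For $0<\delta\le1/12$ to be chosen, we set
\[
\phi(t)=\delta\,\Phi(t-T)-\frac{\Pi(t-T)}T,\qquad F=\frac{w-M}{\Omega}+\phi.
\]
We have $\max_{[0,T]}F\ge\delta$. By \eqref{slow}, $F\le1/(2T)$ on $[T+1,\infty)$. So for $T>1/\delta$ the function $F$ has a global maximum point $t_*\in[0,T+1]$.

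We claim that $t_*\to\infty$. Otherwise $t_*\to\bar t$ along a subsequence, and for each fixed $t$
\[
w(t)-w(t_*)\le\delta\,\Omega\,|\Phi(t_*-T)-\Phi(t-T)|=O(\Omega\,T^{-1-s/2})\to0.
\]
Then $w$ would attain its supremum at $\bar t$.

We can thus use the equation at $t_*$. Since $F(t_*)\ge0$ and $F\le-1/4$ on $S$,
\begin{equation}\label{gain}
\Ls\phi(t_*)=\Ls F(t_*)\le-\frac14\int_S\kappa(t_*,\tau)\,d\tau\le0.
\end{equation}

\vskip.2cm\noindent
{\it Step 3: conclusion.} Let $d=T-t_*\in[-1,T]$, and suppose first that $d\ge2$. For $|\tau-t_*|\le d/2$ we use Taylor's formula, \eqref{mom} and \eqref{drift}. For the other $\tau$ we use (K1). We get
\[
\Ls[\Phi(\cdot-T)](t_*)\ge\frac s{4\Lambda}\,d^{-1-s/2}-C\,d^{-1-s}.
\]
Moreover $\Ls[\Pi(\cdot-T)](t_*)\le C\,d^{-s}$, by \eqref{mom}. Since $d\le T$, there is $\ell_0=\ell_0(s,\Lambda)\ge 2$ such that $d\ge\ell_0$ implies
\[
\Ls\phi(t_*)\ge d^{-1-s/2}\left(\frac{s\,\delta}{8\Lambda}-C\,T^{-s/2}\right).
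\]
For large $T$ this contradicts \eqref{gain}. Hence $d\le\ell_0$.

The functions $\Phi$ and $\Pi$ have bounded first and second derivatives. So \eqref{mom} and \eqref{drift} give $|\Ls\phi(t_*)|\le C_1\,(\delta+1/T)\le2\,C_1\,\delta$. By \eqref{gain} and (K2),
\[
2\,C_1\,\delta\ge\frac{(\ell_0+2)^{-2-s}}{8\Lambda}.
\]
This is false if $\delta$ was chosen small enough, in terms of $s$ and $\Lambda$.
\end{proof}

\subsection{Radial solutions}

\begin{teo}\label{teo:rad}
Two convex radial solutions of \eqref{T} differ by a constant.
\end{teo}
\begin{proof}
We identify the solutions with their profiles $u_0(r)$ and $u_1(r)$, and set $u_\theta=(1-\theta)\,u_0+\theta\,u_1$. We use the variables $t=r^{1+s}$ and $\tau=\rho^{1+s}$, and define $w(t)=u_1(r)-u_0(r)$. By \eqref{asy}, $w(t)=o(t)$. In what follows $r$ is large.

\vskip.2cm\noindent
{\it Step 1: the equation.} For a profile $f$, let $D_f^2=(\rho-r)^2+(f(\rho)-f(r))^2$ and
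\[
k_f(r,\rho)=2\,\rho^{N-1}\int_{\mathbb S^{N-1}}\Big(D_f^2+r\rho\,|\omega-\mathbf e_1|^2\Big)^{-\frac{N+1+s}2}d\omega,
\]
with the counting measure if $N=1$. We subtract the identities $\Hs[u_i]=1/W(u_i')$, pass to polar coordinates and multiply by $r^s$. This gives $\Ls w=0$, with
\[
b=(1+s)\,r^{2s}\int_0^1\frac{u_\theta'(r)}{W(u_\theta'(r))^3}\,d\theta,\qquad\kappa(t,\tau)=\frac{r^s}{(1+s)\,\rho^s}\int_0^1k_{u_\theta}(r,\rho)\,d\theta.
\]
The principal value is not affected by the change of variables. Indeed, near the singular point the integrand is the sum of a function odd in $\tau-t$ and an integrable one. Also, a ball of radius $\varepsilon$ differs from a set symmetric in $\tau-t$ by a set of measure $O(\varepsilon^{N+1})$, on which the integrand is $O(\varepsilon^{-N-s})$.

\vskip.2cm\noindent
{\it Step 2: conditions (K1) and (K2).} By \eqref{asy}, we have $b\asymp1$, and $D_f\asymp|\tau-t|$ for $f=u_\theta$ and all $\rho>0$. For $r/2\le\rho\le2r$, comparison with $\int(D_f^2+|\xi|^2)^{-(N+1+s)/2}\,d\xi$ over a ball of radius $r$ in $\R^{N-1}$ gives
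\begin{equation}\label{k}
k_f\le C\,D_f^{-2-s},\qquad\text{and}\qquad k_f\ge c\,D_f^{-2-s}\quad\text{if }D_f\le r.
\end{equation}
This proves (K2). For the other values of $\rho$ we have $\rho\le C\,D_f$, so the upper bound still holds. Therefore $\kappa\le C\,|\tau-t|^{-2-s}$ for $\rho\ge r/2$. The region $\rho<r/2$ lies in $\{|\tau-t|\le t\}$, and its total $\kappa$-mass is at most $C\,r^s\cdot r\cdot t^{-2-s}=C\,t^{-1-s}$. This proves (K1).

\vskip.2cm\noindent
{\it Step 3: condition (K3).} Let $e_i(\rho)=u_i(\rho)-u_i(r)-u_i'(r)\,(\rho-r)\ge0$. We first show that, for each $\ell$,
\begin{equation}\label{excess}
\lim_{t\to\infty}\int_{|\tau-t|<\ell}\frac{e_i(\rho)}{|\tau-t|^{2+s}}\,d\tau=0,\qquad i=0,1.
\end{equation}
Let $\Gamma=u_i-e_i$ be the cone tangent to $u_i$ along $|x|=r$. By \eqref{Hp}, at $x=r\,\mathbf e_1$ we have
\[
r^s\,\Hs[u_i]-r^s\,\Hs[\Gamma]=r^s\int_0^\infty e_i(\rho)\int_0^1k_{\Gamma+\theta e_i}(r,\rho)\,d\theta\,d\rho.
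\]
For $|\tau-t|<\ell$, the profiles $f=\Gamma+\theta e_i$ also satisfy $D_f\asymp|\tau-t|$. By \eqref{k}, the right-hand side is at least $c$ times the integral in \eqref{excess}. On the other hand, $r^s\,\Hs[u_i]=r^s/W(u_i')\to\cc$ by \eqref{asy}. By scaling, $r^s\,\Hs[\Gamma]$ is the curvature at $\mathbf e_1$ of the cone $u_i'(r)\,|x|$. Its slope diverges, so Fatou's Lemma gives $\liminf r^s\,\Hs[\Gamma]\ge\cc$, as in \eqref{point}. This proves \eqref{excess}.

Now let $0<z\le\ell$ and $\rho_\pm=(t\pm z)^{1/(1+s)}$. Then $|\rho_\pm-r|\asymp z\,r^{-s}$. The ratios $\rho_+/\rho_-$ and $|\rho_+-r|/|\rho_--r|$ are $1+O(z/t)$. For $f=u_\theta$, we have $D_f=|\rho_\pm-r|\,W(q_\pm)$ at $\rho_\pm$, where the difference quotients $q_\pm\asymp r^s$ satisfy
\[
0\le\frac{q_+-q_-}{r^s}\le\frac Cz\sum_{i=0}^1\big(e_i(\rho_+)+e_i(\rho_-)\big).
\]
The logarithm of the integrand defining $\kappa$ is a Lipschitz function of $(\log\rho,\log D_f)$, uniformly in $r$ and $\omega$. Using $|A-B|\le(A+B)\,|\log(A/B)|$ and \eqref{k}, we obtain
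\[
z\,|\kappa(t,t+z)-\kappa(t,t-z)|\le\frac{C}{t\,z^s}+\frac C{z^{2+s}}\sum_{i=0}^1\big(e_i(\rho_+)+e_i(\rho_-)\big).
\]
Thus (K3) follows from \eqref{excess}.

\vskip.2cm\noindent
{\it Step 4: conclusion.} By Lemma \ref{lm:liou}, the function $u_1-u_0$ has a global extremum at some $x\in\R^N$. The gradients agree there, so $\Hs[u_1](x)=\Hs[u_0](x)$ by \eqref{T}. Since $G$ is strictly increasing, \eqref{H} forces $u_1-u_0$ to be constant.
\end{proof}

\subsection{Curves}
In view of Theorem \ref{teo:rad}, the next result completes the proof of the Main Theorem.

\begin{teo}\label{teo:sym}
If $N=1$, every convex solution of \eqref{T} is symmetric about its minimum point.
\end{teo}
\begin{proof}
By Theorem \ref{teo:asy}, we may assume that $\min u=u(0)=0$. For $t\ge0$, we define $x_\pm(t)\ge0$ by $u(x_+(t))=u(-x_-(t))=t$. These functions are continuous, concave, and smooth for $t>0$. By \eqref{asy}, $x_\pm\to\infty$ and $x_\pm'\to0$ as $t\to\infty$. We set
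\[
m=\frac{x_+-x_-}2=o(t),\qquad\varrho=\frac{x_++x_-}2.
\]
We have to show that $m\equiv0$.

\vskip.2cm\noindent
{\it Step 1: the equation.} Fix $t>0$. Let $E$ be the epigraph of $u$ and $E^*$ its reflection in the vertical line $x=m(t)$. Both boundaries pass through $X=(x_+(t),t)$. By \eqref{T},
\[
H_s(E,X)-H_s(E^*,X)=\frac{x_+'}{W(x_+')}-\frac{x_-'}{W(x_-')}=2\,b(t)\,m'(t),
\]
where $b(t)>0$ is the mean of $W^{-3}$ between $x_-'(t)$ and $x_+'(t)$. In particular $b(t)\to1$.

We now compute the same difference by horizontal slicing. We use the second line of \eqref{Hp} and first integrate over the heights $|\tau-t|>\varepsilon$. There the contributions of the two half-planes cancel, by symmetry about $X$. For $\tau>0$, we write $\mu=m(\tau)-m(t)$ and
\[
J(\xi)=\big(\xi^2+(\tau-t)^2\big)^{-\frac{2+s}2},\qquad I(\zeta)=\int_{\zeta-\varrho(\tau)}^{\zeta+\varrho(\tau)}J(\xi-\varrho(t))\,d\xi.
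\]
The slices of $E$ and $E^*$ at height $\tau$ contribute $I(\mu)$ and $I(-\mu)$. Thus
\[
H_s(E,X)-H_s(E^*,X)=-2\,\PV\int_0^\infty\big(I(\mu)-I(-\mu)\big)\,d\tau.
\]
Hence $\Ls m=0$ for all $t>0$, where
\begin{equation}\label{kappa}
\kappa(t,\tau)=\int_{-1}^1\Big[J\big(\theta\mu+\varrho(\tau)-\varrho(t)\big)-J\big(\theta\mu-\varrho(\tau)-\varrho(t)\big)\Big]\,d\theta
\end{equation}
satisfies $\mu\,\kappa=I(\mu)-I(-\mu)$. Observe that $I(\zeta)$ is a strictly decreasing function of $|\zeta-\varrho(t)|$. So $\kappa\ge0$, with strict inequality if $\mu\ne0$.

\vskip.2cm\noindent
{\it Step 2: the kernel.} We have $\kappa\le2\,|\tau-t|^{-2-s}$, which gives (K1). Let now $|\tau-t|\le\ell$ and $t\to\infty$. The second term in \eqref{kappa} tends to $0$ uniformly. The first one equals $|\tau-t|^{-2-s}\,W(q)^{-2-s}$, where $q$ is the difference quotient between $t$ and $\tau$ of
\[
\varrho+\theta\,m=\frac{1+\theta}2\,x_++\frac{1-\theta}2\,x_-.
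\]
Since $q\to0$ uniformly, (K2) holds. Setting $e_\pm(z)=x_\pm(t)+x_\pm'(t)\,z-x_\pm(t+z)\ge0$, we also get
\[
\int_0^\ell z\,|\kappa(t,t+z)-\kappa(t,t-z)|\,dz\le C\int_{-\ell}^\ell\frac{e_+(z)+e_-(z)}{|z|^{2+s}}\,dz+o(1).
\]
Consider \eqref{Hp} at the point $(\pm x_\pm(t),t)$. At height $t+z$, the set $Z\setminus E$ contains a segment of length $e_\pm(z)$, within distance $2|z|$ of this point. Therefore
\[
\int_{-\ell}^\ell\frac{e_\pm(z)}{|z|^{2+s}}\,dz\le C\,\Hs[u](\pm x_\pm(t))\le C\,x_\pm'(t)\to0,
\]
which proves (K3).

\vskip.2cm\noindent
{\it Step 3: conclusion.} By Lemma \ref{lm:liou}, after possibly replacing $u(x)$ with $u(-x)$, the function $m$ attains its supremum. If this happens at some $t>0$, then $\Ls m(t)=0$ and the positivity of $\kappa$ imply that $m$ is constant. So $m\equiv m(0)=0$.

Otherwise $m\le m(0)=0$. This means that $x_+\le x_-$, that is $u(x)\ge u(-x)$ for $x>0$. We differentiate $\Hs[u]=1/W(u')$ at $x=0$. This can be done under the principal value in \eqref{H}, because $u$ is smooth and $u'=O(|x|^s)$ at infinity. Since $u'(0)=0$, we get
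\[
0=\PV\int_\R\frac{u'(z)\,dz}{(z^2+u(z)^2)^{\frac{2+s}2}}=\lim_{\varepsilon\to0}\left[\int_{u(\varepsilon)}^\infty\frac{d\tau}{(x_+^2+\tau^2)^{\frac{2+s}2}}-\int_{u(-\varepsilon)}^\infty\frac{d\tau}{(x_-^2+\tau^2)^{\frac{2+s}2}}\right].
\]
The interval $[u(-\varepsilon),u(\varepsilon)]$ has length $O(\varepsilon^3)$ and $x_-\ge\varepsilon$ on it. Its contribution is thus $O(\varepsilon^{1-s})$, and
\[
\int_0^\infty\left[(x_+^2+\tau^2)^{-\frac{2+s}2}-(x_-^2+\tau^2)^{-\frac{2+s}2}\right]d\tau=0.
\]
The integrand is non-negative, so $x_+\equiv x_-$.
\end{proof}

\appendix

\section{Regularity of generalized solutions}\label{sec:A}

We say that $\Hs[u]=f$ holds {\it weakly} if, for every $\psi\in C_0^\infty(\R^N)$,
\[
\iint G\left(\frac{u(y)-u(x)}{|y-x|}\right)\frac{\psi(x)-\psi(y)}{|y-x|^{N+s}}\,dx\,dy=\int f\,\psi\,dx.
\]
We need two results of Fall. They are Theorem 1.3 (ii) and Theorem 1.5 in the arXiv version of \cite{Fa}, where our $1+s$ is denoted by $2s$.
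\begin{itemize}
\item[(F1)] Let $0<\alpha<s$. Let $K$ be a symmetric kernel with $0\le K\le\Lambda\,|x-y|^{-N-1-s}$ everywhere and $K\ge\Lambda^{-1}|x-y|^{-N-1-s}$ on $B_2\times B_2$. Assume that $r^{N+1+s}K(x,x+r\omega)$ extends to $B_2\times[0,2)\times\mathbb S^{N-1}$ with $C^{0,\alpha}$ norm at most $\Lambda$, and is even in $\omega$ at $r=0$. If $w\in H^{(1+s)/2}(B_2)$ weakly solves $\int(w(x)-w(y))\,K(x,y)\,dy=f$ in $B_2$, then
\[
\|w\|_{C^{1,\alpha}(B_1)}\le C_{N,s,\alpha,\Lambda}\left(\|w\|_{L^2(B_2)}+\int_{\R^N}\frac{|w(y)|\,dy}{(1+|y|)^{N+1+s}}+\|f\|_{L^\infty(B_2)}\right).
\]
\item[(F2)] Let $u$ be locally Lipschitz with $\Hs[u]=f$ weakly. If $f\in C^{0,1}_{\rm loc}$, then $u\in C^{2,\alpha}_{\rm loc}$ for every $\alpha<s$. If $f\in C^{k,\alpha}_{\rm loc}$ with $k\ge1$, $0<\alpha<1$ and $\alpha+s\ne1$, then $u\in C^{k+1+s+\alpha}_{\rm loc}$.
\end{itemize}

\begin{prop}\label{prop:reg}
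Let $u$ be a generalized solution of \eqref{T} with $0\le u\le C\,(1+|x|)^{1+s}$. Then $u\in C^\infty(\R^N)$, and \eqref{T} holds at every point.
\end{prop}
\begin{proof}
Here constants may depend on $u$ and on the bounded set in which we work. By convexity, $|\nabla u|\le C\,(1+|x|)^s$ on $\R^N$.

We first show that $u\in C^{1,s}_{\rm loc}$; for bounded convex sets this was observed in \cite{JL}. Let $p\in\partial u(x)$ and $e(z)=u(x+z)-u(x)-\langle p,z\rangle$. For $|z|\le2$, the bracket in \eqref{Hp} is at least $c\,e(z)/|z|$. By \eqref{super}, we get $\int_{B_{2r}}e\,dz\le C\,r^{N+1+s}$ for $r\le1$. The function $e$ is convex and non-negative, so $e(z)$ is at most its mean over $B_{|z|}(z)$. Thus $0\le e(z)\le C\,|z|^{1+s}$ for $|z|\le1$, which proves the claim.

The identity $\Hs[u]=f:=1/W(\nabla u)$ holds almost everywhere. The truncations of \eqref{H} to $|z|>\varepsilon$ lie between $0$ and $1$, by \eqref{Hp}. We test them with $\psi$, symmetrize and let $\varepsilon\to0$. This shows that the identity holds weakly.

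Suppose now that $\nabla u\in C^{0,\beta}_{\rm loc}$, with $s\le\beta<1$. For small $h\in\R^N$, let $w=|h|^{-\beta}(u(\cdot+h)-u)$ and $u_\theta=(1-\theta)\,u+\theta\,u(\cdot+h)$. Then $w$ solves the equation in (F1), with the locally bounded right-hand side $|h|^{-\beta}(f-f(\cdot+h))$ and with
\[
r^{N+1+s}K(x,x+r\omega)=2\int_0^1G'\left(\int_0^1\langle\nabla u_\theta(x+tr\omega),\omega\rangle\,dt\right)d\theta.
\]
Since $G'$ is even, positive and smooth, $K$ satisfies the assumptions of (F1) around any point, uniformly in $h$. The tail of $w$ is controlled by the growth of $\nabla u$. We obtain, for every $\alpha<s$,
\[
|\nabla u(x+2h)-2\,\nabla u(x+h)+\nabla u(x)|\le C\,|h|^{\beta+\alpha}.
\]
By \cite[Lemma 5.6]{CC}, this gives $\nabla u\in C^{0,\beta+\alpha}_{\rm loc}$ if $\beta+\alpha<1$, and $\nabla u\in C^{0,1}_{\rm loc}$ if $\beta+\alpha>1$. After finitely many steps, $f$ is locally Lipschitz. Since $f$ is as regular as $\nabla u$, repeated use of (F2) shows that $u$ is smooth. Every point is then regular, so \eqref{T} holds everywhere.
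\end{proof}

\end{document}
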